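# Ready simulation on Logic LTS with recursion: a complete axiomatization for regular processes, and none for the full calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhu, Zhang and Zhou proposed an axiomatization of Lüttgen and Vogler's ready simulation for the recursion-free processes of the calculus CLL_R. They asked whether the full calculus has one. We give a finitary proof system that is sound for the full calculus and ground-complete for all processes in which no recursion passes through parallel composition. Recursion may be nested, mutual and weakly guarded, and may pass through conjunction and external choice. We then show that the restriction cannot be dropped. Ready simulation is Π⁰₂-complete on strongly guarded processes, and complete for Σ¹₁ relative to Kleene's 𝒪 on all processes. Hence the full calculus has no complete proof system, even with ω-rules and an oracle for consistency.

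## 1. Introduction

### Previous results

Lüttgen and Vogler [1] studied transition systems with an inconsistency predicate, on which process operators can be mixed with conjunction and disjunction. Their refinement preorder ⊑ is a form of ready simulation.

Zhang, Zhu and Zhang [2] introduced the corresponding calculus with recursion, CLL_R. They proved that ⊑ is a precongruence, and that certain equations have unique consistent solutions. In [3] they proved that a strongly guarded recursion is the greatest solution of its equation.

To my knowledge, the best previous axiomatization is that of Zhang, Zhu, Zhang and Zhou [4], which covers recursion-free processes only. That paper leaves two problems open.

1. Does the full calculus have a ground-complete proof system ([4, §3])?
2. Are there axioms reducing every inconsistent process to ⊥ and every consistent process to a *basic* one, that is, a strongly guarded process without ∧ and ⊥ ([4, §5])? The authors show that Milner's axioms for removing weakly guarded recursion do not work here.

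Complete systems for regular processes in calculi without conjunction and inconsistency are known for bisimulation [5, 6] and for simulation [7, 8].

**A correction.** Axiom EC3 of [4], x □ x = x, is unsound. For x ≡ a.0 ∨ b.0, the process x □ x silently reaches a.0 □ b.0, whereas no stable derivative of x has ready set {a,b}. The completeness proof of [4] uses EC3 only to derive the sound law a.x □ a.y ≤ a.(x∨y), so it is easily repaired. We take that law as an axiom and prove soundness afresh.

### New results

Call a process **regular** if each of its subterms of the form t ∥_A t′ is closed. This includes all recursion-free processes and all ∥-free processes. A regular process can have infinitely many stable τ-derivatives.

**Theorem 1.** The finitary proof system of Section 3, whose side conditions are syntactic, has the following properties.

- (a) For all processes, ⊢ p ≤ q implies p ⊑ q.
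- (b) Every regular process is provably equal to ⊥ or to a basic process.
- (c) For regular processes, p ⊑ q implies ⊢ p ≤ q.

In statements about computability, the set of actions is countably infinite, synchronization sets are finite, and completeness refers to many-one reductions. We write 𝒪 for a Π¹₁-complete set.

**Theorem 2.**

- (a) On regular processes, ⊑ is decidable.
- (b) On strongly guarded processes, ⊑ is Π⁰₂-complete. Hence no sound proof system with a recursively enumerable set of theorems is ground-complete for them.
- (c) On all processes, consistency is Σ¹₁-complete and ⊑ is Σ¹₁(𝒪)-complete. Hence no sound, arithmetically presented proof system is ground-complete, even if its rules may have infinitely many premises and may test consistency.
- (d) Some consistent, strongly guarded process is not equivalent to any basic process.

So both problems have a positive answer for regular processes and a negative answer for the full calculus.

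### Borrowed ideas

Reducing processes to finite equation systems is Milner's method [5]. Our recursion rules are variants of Park's fixed-point induction, as used in [7, 9]. Lemma 5 is in the style of Howe [10]. The normal forms resemble those for the modal ν-calculus [11]. Section 6 uses Minsky machines [12], the folklore representation of a counter by parallel tokens, countable nondeterminism [13], and defender's forcing [14].

## 2. The calculus

### Syntax

Let a, b range over a set Act of visible actions, α over Act ∪ {τ}, and A over subsets of Act. The terms are

t ::= 0 | ⊥ | α.t | t ∨ t | t □ t | t ∧ t | t ∥_A t | X | ⟨X|E⟩.

Here E = {Y = t_Y : Y ∈ V} is a finite specification that binds the variables in V, and X ∈ V.

Every specification must be *guarded*: each occurrence of a variable of V in a right-hand side lies beneath a prefix or a disjunction. It is *strongly guarded* if each such occurrence lies beneath a visible prefix. A term is strongly guarded if all its specifications are.

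A *process* is a closed term. We write ≡ for identity up to renaming of bound variables. For a recursion r ≡ ⟨X|E⟩, its unfolding unf(r) is t_X with each Y ∈ V replaced by ⟨Y|E⟩.

The symbol ⊙ ranges over □, ∧ and the operators ∥_A. The *transparent* operators are these together with τ.(·) and ∨. An empty external choice is 0 and an empty disjunction is ⊥.

Let w(t) be the number of nodes in the syntax tree of t that are not beneath a prefix or a disjunction. Let w′(t) be the number that are not beneath a visible prefix. Then w(unf(r)) < w(r). If the specification of r is strongly guarded, also w′(unf(r)) < w′(r).

### Semantics

We recall the semantics of [2, 4]. A process is *stable* if it has no τ-transition.

- α.p has an α-transition to p, and p ∨ q has τ-transitions to p and to q.
- A τ-transition of either argument of p ⊙ q gives a τ-transition of p ⊙ q, leaving the operator and the other argument in place.
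- Suppose p and q are stable. Then p □ q has the visible transitions of p and of q. The process p ∧ q synchronizes p and q on every visible action. The process p ∥_A q synchronizes them on A and interleaves the other actions.
- A recursion r has the transitions of unf(r).

Let I(p) be the set of labels of transitions of p. Let S(p) be the set of stable processes reachable from p by zero or more τ-steps. Let S_a(p) be the union of the sets S(p′) over all a-derivatives p′ of p. Then

- S(τ.p) = S(p) and S(p∨q) = S(p) ∪ S(q);
- S(p⊙q) = {s⊙u : s ∈ S(p), u ∈ S(q)};
- S(r) = S(unf(r)), unless r and unf(r) are both stable.

The set F of *inconsistent* processes is the least set closed under the following rules.

- **R1.** ⊥ ∈ F.
- **R2.** α.p ∈ F if p ∈ F.
- **R3.** p ∨ q ∈ F if p, q ∈ F.
- **R4.** p ⊙ q ∈ F if p ∈ F or q ∈ F.
- **R5.** p ∧ q ∈ F if it is stable and I(p) ≠ I(q).
- **R6.** p ∧ q ∈ F if, for some α ∈ I(p∧q), all its α-derivatives are in F.
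- **R7.** A recursion r is in F if unf(r) ∈ F.
- **R8.** A conjunction or recursion p is in F if S(p) ⊆ F.

A *state* is a consistent stable process, and 𝒞 is the set of states. Put C(p) = S(p) ∖ F and C_a(p) = S_a(p) ∖ F.

We use the following facts from [2], which are collected in [3, Lemma 2.3 and Theorem 2.4].

- **F1.** A process with a visible transition is stable.
- **F2.** Every τ-derivative of an inconsistent process is inconsistent.
- **F3.** If p ∉ F, then C(p) ≠ ∅. If s ∈ 𝒞 and a ∈ I(s), then C_a(s) ≠ ∅.
- **F4.** 0 ∉ F. The converses of R2, R3 and R7 hold, and so does the converse of R4 for □ and ∥_A.

A *simulation* is a relation ℛ on states such that s ℛ u implies two things: I(s) = I(u), and for every a, each s′ ∈ C_a(s) is related to some u′ ∈ C_a(u). We write **p ⊑ q** if each s ∈ C(p) is related by some simulation to some u ∈ C(q). Two processes are *equivalent* if ⊑ holds in both directions.

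This is the preorder ⊑_RS of [1, 4]. Indeed, by F2 a τ-path ending in a consistent process avoids F, and in the original definition a pair of stable processes with inconsistent left member imposes no condition.

Note that u ∈ S(p) implies u ⊑ p. Also, if p ⊑ q and p is consistent, then so is q.

### A criterion for consistency

Call a set G of stable processes *coherent* if ⊥ ∉ G and every u ∈ G satisfies:

- **G1.** If u ≡ a.p, then S(p) meets G.
- **G2.** If u ≡ u₁ ⊙ u₂, then u₁, u₂ ∈ G.
- **G3.** If u ≡ u₁ ∧ u₂, then I(u₁) = I(u₂), and S_a(u) meets G for each a ∈ I(u).
- **G4.** If u is a recursion, then unf(u) ∈ G.

**Lemma 3.** 𝒞 is the largest coherent set.

*Proof.* 𝒞 is coherent by R1–R7 and F3.

Let G be coherent, and put G′ = {p : S(p) meets G}, so G ⊆ G′. We show that every instance of R1–R8 with conclusion p ∈ G′ has a premise in G′. Since F is inductively defined, this gives G′ ∩ F = ∅.

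Fix u ∈ S(p) ∩ G.

- R1 and R5 cannot apply. Their conclusions are stable, so p ≡ u, contradicting coherence.
- For R2 with α = τ, R3, and R6 with α = τ, take the first step of a τ-path from p to u.
- For R2 and R6 with α visible, p ≡ u by F1. Use G1 or G3.
- For R4, use G2.
- For R7, use G4 if p is stable, and u ∈ S(unf(p)) otherwise.
- For R8, u is itself a premise. ∎

A *generator* is a process ⟨Y | Y = D ∨ (T ∥_A Y)⟩ with D and T basic processes. A process is *tame* if it contains neither ∧ nor ⊥, and each of its recursion subterms is a generator or has a strongly guarded specification. Basic processes are tame; their consistency is also shown in the appendix of [4] for single-equation recursion.

**Lemma 4.** Tame processes, and all their derivatives, are consistent.

*Proof.* Tameness is preserved by unfolding and by passing to the arguments of an operator. By induction on derivations it is therefore preserved by transitions.

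Every tame p has S(p) ≠ ∅, by induction on w′(p); for a generator, use its τ-step to D. Hence the stable tame processes form a coherent set. Apply Lemma 3 and F2. ∎

## 3. The proof system

Judgements are inequations p ≤ q between processes, and p = q abbreviates two inequations. The system has reflexivity, transitivity, and monotonicity of α.(·), ∨, □, ∧ and ∥_A. In the axioms, x, y, z range over processes.

- **A1.** ⊥ ≤ x; x ≤ x∨y; y ≤ x∨y; x∨x ≤ x.
- **A2.** x∧y ≤ x; x∧y ≤ y; x ≤ x∧x.
- **A3.** x⊙y = y⊙x; x⊙⊥ = ⊥; x⊙(y∨z) ≤ (x⊙y)∨(x⊙z).
- **A4.** (x□y)□z = x□(y□z); x□0 = x; τ.x = x; a.⊥ = ⊥.
- **A5.** a.x □ a.y ≤ a.(x∨y).
- **A6.** a.(x∨y) ≤ a.x □ a.y, if x and y are basic.
- **A7.** For finite I, J ⊆ Act, the process (□_{a∈I} a.x_a) ∧ (□_{a∈J} a.y_a) is ≤ ⊥ if I ≠ J, and is ≤ □_{a∈I} a.(x_a∧y_a) if I = J.
- **A8.** If x ≡ □_i a_i.x_i and y ≡ □_j b_j.y_j are basic, then x ∥_A y equals the external choice of all the following terms:
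  - a_i.(x_i ∥_A y) with a_i ∉ A;
  - b_j.(x ∥_A y_j) with b_j ∉ A;
  - a_i.(x_i ∥_A y_j) with a_i = b_j ∈ A.
- **Unf.** r = unf(r), for each recursion r.

A1–A8 are essentially the axioms of [4], corrected as above. By A1–A3, processes modulo provable equality form a distributive lattice with least element ⊥, and each ⊙ distributes over finite disjunctions.

There are three rules for recursion. In each, i ranges over a finite index set, the X_i are distinct variables, and the r_i and q_i are processes. We write t[q] for t with every X_i replaced by q_i, and similarly t[r].

**Ind.** Suppose each r_i is a recursion with unf(r_i) ≡ t_i[r], where t_i is built from processes and the variables X_j by transparent operators.

> From t_i[q] ≤ q_i for all i, infer r_i ≤ q_i for all i.

**Coind.** Relative to the family (r_i), let ▷ be the least relation between processes and terms such that

- p ▷ p, and a.r_i ▷ a.X_i;
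- f(p₁,…) ▷ f(t₁,…) if f is transparent and p_j ▷ t_j for all j;
- p ▷ t if p is a recursion and unf(p) ▷ t.

So p ▷ t says that t is a finite unfolding of p in which some exposed subterms a.r_i have been replaced by a.X_i. Suppose r_i ▷ t_i for all i.

> From q_i ≤ t_i[q] for all i, infer q_i ≤ r_i for all i.

**Lin.** Call E = {X_i = t_i} *linear* if each t_i is a nonempty disjunction of external choices of terms a.X_j. Suppose E is linear and every q_i is basic.

> From t_i[q] ≤ q_i for all i, infer ⟨X_i|E⟩ ≤ q_i for all i.

All side conditions are decidable. For p ▷ t, use recursion on the pair (size of t, w(p)). Note that Coind applies to every linear E, with r_i ≡ ⟨X_i|E⟩.

**Example.** Ind with q ≡ ⊥ gives ⟨X | X = τ.X⟩ = ⊥.

Next take r ≡ ⟨X | X = (X □ a.0) ∨ b.0⟩, the problem case of [4, §5], and q ≡ b.0 ∨ (b.0 □ a.0). Axioms A1–A5 give (q □ a.0) ∨ b.0 ≤ q, so r ≤ q by Ind. Unf gives b.0 ≤ r and r □ a.0 ≤ r. Hence r = q.

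## 4. Soundness

The next lemma gives both monotonicity and Coind.

**Lemma 5.** Let R be a relation on processes, and let ◁ be the least relation such that

- (a) p ⊑ r implies p ◁ r;
- (b) p ⊑ a.p′ and p′ R r′ imply p ◁ a.r′;
- (c) p ⊑ f(p₁,…) and p_j ◁ r_j for all j imply p ◁ f(r₁,…), for transparent f;
- (d) p ◁ unf(r) implies p ◁ r.

If R is contained in ◁, then ◁ is contained in ⊑.

*Proof.* By induction on derivations, p′ ⊑ p ◁ r implies p′ ◁ r.

Say that a stable process u *answers* a state s if

- s ◁ u and I(s) = I(u), and
- for each a and each s′ ∈ C_a(s), some a-derivative r′ of u satisfies s′ ◁ r′.

If u answers s₀, then it answers every state s ⊑ s₀.

**Claim.** If p ◁ r and s ∈ C(p), then some u ∈ S(r) answers s.

We use induction on the derivation of p ◁ r.

*Case (a).* Take u ∈ C(r) with s ⊑ u.

*Case (b).* Here a.p′ is a state and s ⊑ a.p′. The process a.r′ answers a.p′, because each s′ ∈ C(p′) satisfies s′ ⊑ p′ ◁ r′.

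*Case (c).* It suffices to answer each s₀ ∈ C(f(p₁,…)). For τ.(·) and ∨ this is the induction hypothesis.

For ⊙ we have s₀ ≡ s₁⊙s₂ with s_j ∈ C(p_j). Let u_j ∈ S(r_j) answer s_j, and put u ≡ u₁⊙u₂. Then s₀ ◁ u by (c), and I(s₀) = I(u). Let s′ ∈ C_a(s₀). There are three possibilities.

- The operator is □. Then s′ ∈ C_a(s_j) for some j, and we use the answering transition of u_j.
- The step is synchronized. Then s′ ≡ s₁′⊙s₂′ with s_j′ ∈ C_a(s_j). Choose a-derivatives r_j′ of u_j with s_j′ ◁ r_j′. Then r₁′⊙r₂′ is an a-derivative of u, and s′ ◁ r₁′⊙r₂′.
- The step is interleaved, say s′ ≡ s₁′ ∥_A s₂. Use r₁′ ∥_A u₂ in the same way.

*Case (d).* If r is unstable, then S(r) = S(unf(r)). Otherwise unf(r) answers s, and hence so does r.

This proves the Claim. Applying it twice gives:

(†) If s is a state, u is stable and s ◁ u, then I(s) = I(u), and each s′ ∈ C_a(s) satisfies s′ ◁ u′ for some u′ ∈ S_a(u).

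Let G be the set of stable u such that p ◁ u for some consistent p. Equivalently, s ◁ u for some state s. Then 𝒞 ⊆ G. We check that G is coherent, by cases on the last rule deriving s ◁ u.

- (a) Here u ∈ 𝒞, and 𝒞 is coherent.
- (b) Here p′ is consistent and p′ ◁ r′, so the Claim gives G1.
- (c) Here u ≡ u₁⊙u₂ and p₁⊙p₂ is consistent. So p₁ and p₂ are consistent, which gives G2. If ⊙ is ∧, choose s₁∧s₂ ∈ C(p₁∧p₂). By (†) and R5, I(u₁) = I(s₁) = I(s₂) = I(u₂). The rest of G3 follows from F3 and (†) applied to s ◁ u.
- (d) G4 is immediate.

By Lemma 3, G = 𝒞. So by (†), the restriction of ◁ to states is a simulation. The Claim now shows that p ◁ r implies p ⊑ r. ∎

### Proof of Theorem 1(a)

Reflexivity and transitivity are clear. Monotonicity follows from Lemma 5 with R taken to be ⊑.

**Axioms.** A1, τ.x = x, the laws involving ⊥ in A3 and A4, and distributivity follow by comparing the sets C(·).

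For x∧y ≤ x, the pairs (s∧u, s) with s∧u ∈ 𝒞 form a simulation. The law x∧y ≤ y is symmetric. The set 𝒞 ∪ {s∧s : s ∈ 𝒞} is coherent, so each such s∧s is a state. The pairs (s, s∧s) then form a simulation, which gives x ≤ x∧x.

Commutativity of ∧ follows from A2. For ∥_A, use the simulation that swaps the two arguments.

For the other axioms we use the following observation.

(∗) Let s and u be stable with I(s) = I(u). Suppose that, if s is consistent, then u is consistent and C_a(s) ⊆ C_a(u) for all a. Then s ⊑ u.

In the remaining laws for □, corresponding stable derivatives of the two sides have the same transitions. By F4 they are consistent together, so (∗) applies. The same holds for Unf.

A5, A6 and A8 follow from (∗), using Lemma 4 for A6 and A8.

The first half of A7 is R5. In the second half, both sides have the same transitions. If the left side is consistent, then each x_a∧y_a is consistent by R6, so the right side is consistent by F4.

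**Coind.** Let R consist of the pairs (q_i, r_i), and let ◁ be as in Lemma 5. Induction on ▷ shows that p ▷ t implies t[q] ◁ p. So q_i ⊑ t_i[q] ◁ r_i, and R is contained in ◁. Lemma 5 gives q_i ⊑ r_i.

**Ind.** Let t be built from processes and the X_i by transparent operators. Suppose t[r] reaches a stable u in n τ-steps. We prove u ⊑ t[q] by lexicographic induction on (n, w(t[r])).

- If t is closed, this is immediate.
- If t is τ.t₁ or t₁∨t₂, remove the first step, which lowers n.
- If t ≡ t₁⊙t₂, then u ≡ u₁⊙u₂, where t_j[r] reaches u_j in at most n steps and has smaller weight. Use the induction hypothesis and monotonicity.
- Let t ≡ X_i. The process t_i[r] ≡ unf(r_i) has smaller weight than r_i. If n > 0, it reaches u in n steps. If n = 0, it is stable and equivalent to u. In both cases u ⊑ t_i[q] ⊑ q_i.

Taking t ≡ X_i gives u ⊑ q_i for all u ∈ C(r_i). Thus r_i ⊑ q_i.

**Lin.** Put r_i ≡ ⟨X_i|E⟩. For each disjunct h of a right-hand side of E, the processes h[r] and h[q] are states by Lemma 4, and they have the same ready set. Relate states s and u if s ⊑ h[r] and h[q] ⊑ u for some such h. We show that this is a simulation.

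The ready sets agree. Let s′ ∈ C_a(s). Then s′ ⊑ r_j for some summand a.X_j of h. By Unf, s′ ⊑ h′[r] for some disjunct h′ of t_j.

Since h′[q] ⊑ t_j[q] ⊑ q_j, the state h′[q] lies below a member of C(q_j) ⊆ C_a(h[q]). It therefore lies below some u′ ∈ C_a(u). So s′ is related to u′.

In the same way, each s ∈ C(r_i) is related to some u ∈ C(q_i). Hence r_i ⊑ q_i. ∎

## 5. Completeness for regular processes

In this section, ≤ and = between processes mean derivability.

A linear specification is *normal* if the actions within each of its external choices are distinct. A *normal form* is either ⊥ or a process ⟨X|N⟩ with N normal. Normal forms other than ⊥ are basic.

### 5.1 The closure of a process

Let K(p) be the least set that contains p and is closed under unfolding recursions and under taking arguments of α.(·), ∨, □ and ∧. Parallel compositions are not decomposed.

**Lemma 6.** K(p) is finite. If p is regular, each parallel composition belonging to K(p) is a closed subterm of p.

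*Proof.* Rename the bound variables of p apart. Consider the subterms t of p, together with the terms ⟨X|E⟩ where E occurs in p and binds X. Working from the outside in, define a process t\* by replacing each free variable Y of t by ⟨Y|E′⟩\*, where E′ is the specification binding Y.

There are finitely many processes t\*. They form a closed set, because \* commutes with the operators and unf(⟨X|E⟩\*) ≡ (t_X)\*. So they include K(p).

If t\* is a parallel composition, then so is t. For regular p, this t is closed, and t\* ≡ t. ∎

### 5.2 Eliminating conjunction and weakly guarded recursion

The next proposition is the main step. Merging equal prefixes by A6 requires basic continuations, and these are what we are trying to construct. To avoid circularity, we first derive a basic upper bound without A6. We then use A6 on this bound to derive the reverse inequality.

**Proposition 7.** Suppose each parallel composition k ∈ K(p) is provably equal to a ∥-free process k°. Then p is provably equal to a normal form.

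*Proof.* Let K₀ be the union of the sets K(k°), and let K = K(p) ∪ K₀. Both sets are finite and closed in the sense of §5.1, and K₀ contains no parallel composition. Let A₀ be the finite set of actions a such that some a.k belongs to K.

**Step 0: finite data.** Let (L, ⊔, ⊓, ≼) be the free distributive lattice with least element on generators [k], for k ∈ K. It is finite.

For each l ∈ L, choose a lattice expression for l and read it as a process ⌊l⌋, with ⌊[k]⌋ ≡ k. By A1–A3, the map l ↦ ⌊l⌋ preserves joins, meets and the least element up to provable equality. Put

L⁺ = {l ∈ L : ⌊l⌋ ≤ ⊥ is not derivable}.

This set is upward closed. If [p] ∉ L⁺, then p = ⊥ and we are done. So assume [p] ∈ L⁺.

A *head* is a partial function from A₀ to L⁺. Write h ≼ h′ if the two domains are equal and h(a) ≼ h′(a) throughout. Let h+h′ be the head defined on the union of the domains, taking the value h(a) ⊔ h′(a) where both are defined and the given value elsewhere.

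Let 𝒟 be the finite distributive lattice of downward closed sets of heads. For U, V ∈ 𝒟, let U+V be the downward closure of {h+h′ : h ∈ U, h′ ∈ V}.

Consider the following equations for a map H : K → 𝒟.

| k | H(k) |
|---|---|
| 0 | {the empty head} |
| ⊥ | ∅ |
| a.k₁ | {h : dom h = {a}, h(a) ≼ [k₁]} |
| τ.k₁ | H(k₁) |
| k₁ ∨ k₂ | H(k₁) ∪ H(k₂) |
| k₁ ∧ k₂ | H(k₁) ∩ H(k₂) |
| k₁ □ k₂ | H(k₁) + H(k₂) |
| a recursion | H(unf(k)) |
| a parallel composition | H(k°) |

Put H₀(k) = ∅, and obtain H_{j+1} by evaluating the right column at H_j. The right column is monotone. So the sequence increases, and it reaches a solution H = H_m for some finite m.

By freeness, [k] ↦ H(k) extends to a map Ĥ : L → 𝒟 preserving joins, meets and the least element.

**Step 1: the upper bound.** For a head h and a set U ∈ 𝒟, put

h↑ ≡ □_{a∈dom h} a.⌊h(a)⌋ and U↑ ≡ ⋁_{h∈U} h↑.

The following are derivable.

1. a.k ≤ H(a.k)↑, for a.k ∈ K.
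2. U↑ ∨ V↑ = (U∪V)↑.
3. U↑ □ V↑ ≤ (U+V)↑.
4. U↑ ∧ V↑ ≤ (U∩V)↑.

For (1), if [k] ∈ L⁺ then a.k is a disjunct of the right side. Otherwise a.k = a.⊥ = ⊥. Item (2) is a lattice law. For (3), distribute and apply A5.

For (4), distribute and consider h↑ ∧ h′↑. If the domains differ, it equals ⊥ by A7. Otherwise A7 bounds it by □_a a.⌊h(a) ⊓ h′(a)⌋. If one of these meets is outside L⁺, this term equals ⊥. If none is, the meets form a head below both h and h′, which lies in U∩V.

Next we prove

(5) k ≤ H(k)↑ for all k ∈ K′,

first for K′ = K₀ and then for K′ = K. In both passes, (5) is already known for the parallel compositions in K′. In the first pass there are none. In the second, k = k° ≤ H(k°)↑ = H(k)↑ by the first pass.

For k ∈ K′, define a term c(k) by structural recursion:

- c(k) is a fresh variable Y_k if k is a recursion;
- c commutes with τ.(·), ∨, □ and ∧;
- c(k) ≡ k in all other cases.

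Replacing each Y_r by r turns c(k) back into k. For each recursion r ∈ K′, put q_r ≡ H(r)↑. By (1)–(4) and structural induction, c(k)[q] ≤ H(k)↑. In particular,

c(unf(r))[q] ≤ H(unf(r))↑ = q_r.

Rule Ind gives r ≤ q_r for every such r. By monotonicity, k ≤ c(k)[q] ≤ H(k)↑. This proves (5).

From (2), (4) and (5) we obtain

(6) ⌊l⌋ ≤ Ĥ(l)↑ for all l ∈ L.

Hence Ĥ(l) is nonempty whenever l ∈ L⁺. So

N = { X_l = ⋁_{h∈Ĥ(l)} □_{a∈dom h} a.X_{h(a)} : l ∈ L⁺ }

is a normal specification. Put n_l ≡ ⟨X_l|N⟩. By (6) and Coind, ⌊l⌋ ≤ n_l for all l ∈ L⁺. In particular, **p ≤ n_{[p]}**.

**Step 2: the lower bound.** Define h↓ and U↓ like h↑ and U↑, but with n_l in place of ⌊l⌋.

By Unf, n_l = Ĥ(l)↓. So for l, l′ ∈ L⁺ we have n_{l⊔l′} = n_l ∨ n_{l′}. It follows that l ≼ l′ implies n_l ≤ n_{l′}, and that h ≼ h′ implies h↓ ≤ h′↓. Since the n_l are basic, A6 gives (h+h′)↓ ≤ h↓ □ h′↓. Therefore

(7) (U∪V)↓ = U↓ ∨ V↓, (U∩V)↓ ≤ U↓ ∧ V↓, (U+V)↓ ≤ U↓ □ V↓.

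Each disjunct of H(a.k)↓ has the form a.n_l with l ≼ [k], and then n_l = Ĥ(l)↓ ≤ H(k)↓. Thus

(8) H(a.k)↓ ≤ a.(H(k)↓).

We now prove

(9) H(k)↓ ≤ k for all k ∈ K′,

again first for K′ = K₀ and then for K′ = K. As before, (9) is known in each pass for the parallel compositions in K′.

Take a variable Y_k for every k ∈ K′. Define terms t_j(k) as follows:

- t₀(k) ≡ k;
- t_{j+1}(a.k) ≡ a.Y_k;
- t_{j+1}(f(k₁,…)) ≡ f(t_j(k₁),…), for f among τ.(·), ∨, □, ∧;
- t_{j+1}(r) ≡ t_j(unf(r)), for a recursion r;
- t_{j+1}(k) ≡ k, for 0, ⊥ and parallel compositions.

By induction on j, k ▷ t_j(k) relative to the family that assigns k to Y_k.

Put q_k ≡ H(k)↓. We claim that H_j(k)↓ ≤ t_j(k)[q] for all j and all k ∈ K′. For j = 0 the left side is ⊥. In the induction step, use (8) for visible prefixes and (7) for ∨, ∧ and □. For parallel compositions, use H_{j+1}(k) ⊆ H(k) and the known case of (9). The other cases are immediate.

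For j = m the claim reads q_k ≤ t_m(k)[q]. Coind gives q_k ≤ k, which is (9).

In particular, **n_{[p]} = H(p)↓ ≤ p**. With Step 1, this gives p = n_{[p]}. ∎

### 5.3 Parallel composition

**Lemma 8.** A parallel composition of two normal forms is provably equal to a ∥-free process.

*Proof.* If either argument is ⊥, use A3. Otherwise let the arguments have normal specifications N and M, and let the operator be ∥_A.

Let P consist of all processes ⟨X|N⟩ and all disjuncts of their unfoldings. Define Q from M in the same way. These are finite sets of basic processes. Each member of P is provably a nonempty disjunction of members of P of the form □_i a_i.x_i, with every x_i ∈ P. The same holds for Q.

For u ∈ P and v ∈ Q, put q_{uv} ≡ u ∥_A v. Distributivity and A8 give equations q_{uv} = t_{uv}[q], where E = {Z_{uv} = t_{uv}} is a linear specification.

Coind gives q_{uv} ≤ ⟨Z_{uv}|E⟩. Since the q_{uv} are basic, Lin gives the reverse inequality. ∎

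### Proof of Theorem 1(b)

We show by induction on size that every regular p is provably equal to a normal form.

By Lemma 6, each parallel composition in K(p) is a closed subterm of p. Its arguments are smaller regular processes, so they have normal forms. By Lemma 8, the composition is provably equal to a ∥-free process. Now apply Proposition 7. ∎

### Proof of Theorem 1(c)

By soundness and the preceding proof, we may assume that p and q are normal forms. If p ≡ ⊥, use A1. Otherwise p is consistent by Lemma 4, so q is not ⊥.

Let N and M be the specifications of p and q. Write n_X ≡ ⟨X|N⟩ and m_Y ≡ ⟨Y|M⟩. For each equation Y = t_Y of M, put

q_Y ≡ ⋁ {n_X : n_X ⊑ m_Y}.

Suppose n_X ⊑ m_Y, and let s ≡ □_{a∈I} a.n_{X_a} be a disjunct of unf(n_X). Then s is a state, so s ⊑ u for some disjunct u of unf(m_Y). The ready sets agree, so up to the order of summands u is □_{a∈I} a.m_{Y_a}.

Since the specifications are normal, C_a(s) = C(n_{X_a}) and C_a(u) = C(m_{Y_a}). Hence n_{X_a} ⊑ m_{Y_a}, so n_{X_a} is a disjunct of q_{Y_a}. We can therefore derive

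s ≤ □_{a∈I} a.q_{Y_a} ≤ t_Y[q].

Taking disjunctions over s and then over X gives q_Y ≤ t_Y[q]. By Coind, q_Y ≤ m_Y. Thus n_X ≤ m_Y is derivable whenever n_X ⊑ m_Y. ∎

## 6. Recursion through parallel composition

We now prove Theorem 2. For the standard recursion theory used here, see [15].

Fix an effective enumeration (Tree_i) of the primitive recursive trees of finite sequences of natural numbers. We take 𝒪 to be the Π¹₁-complete set {i : Tree_i has no infinite path}.

### 6.1 Upper bounds

Every process has a finite, computable set of transitions, by recursion on w.

**Regular processes.** Enumerate derivations until normal forms of p and q are found. These have finite transition systems with known consistency, so we can compute the greatest simulation. This proves Theorem 2(a).

**Strongly guarded processes.** This class is closed under transitions, unfolding and taking arguments. On it, S(p) is finite and computable, by recursion on w′. So R1–R8 have finite, computable sets of premises, and F is recursively enumerable on this class.

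The sets C(p) and C_a(p) are therefore finite and computable from the halting problem. By finiteness, the greatest simulation is the intersection of its finite approximants. So ⊑ is Π⁰₂.

**All processes.** F is the least fixed point of a monotone arithmetical operator, so it is Π¹₁. The existence of a suitable simulation is Σ¹₁ relative to F. So ⊑ is Σ¹₁(𝒪).

### 6.2 Programs as processes

A *program* has finitely many counters and finitely many labelled instructions. The table lists the kinds of instruction, the action that labels each step, and a control equation for an instruction with label ℓ.

| Instruction | Action | Control equation |
|---|---|---|
| emit a, go to a label in a nonempty set J | a | X_ℓ = a.⋁_{ℓ′∈J} X_{ℓ′} |
| increment counter j, go to ℓ′ | inc_j | X_ℓ = inc_j.X_{ℓ′} |
| add any natural number to counter j, go to ℓ′ | add_j | X_ℓ = add_j.X_{ℓ′} |
| if counter j is 0 go to ℓ′, else decrement it and go to ℓ″ | zero_j or dec_j | X_ℓ = zero_j.X_{ℓ′} □ dec_j.X_{ℓ″} |
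| halt | none | X_ℓ = 0 |

Emitted actions differ from counter actions. Each non-halting configuration has at least one step, and all its steps carry the same action. A configuration is *live* if some infinite run starts from it. By [12], programs can carry out any effective computation on coded data.

For counter j, write ∥ for synchronization on {zero_j}, and put

- D_j ≡ ⟨Y | Y = zero_j.Y⟩;
- T_j ≡ dec_j.D_j;
- G_j ≡ ⟨Y | Y = D_j ∨ (T_j ∥ Y)⟩;
- Z_j ≡ ⟨Y | Y = zero_j.Y □ inc_j.(Y ∥ T_j) □ add_j.(Y ∥ G_j)⟩.

If the program has no add instruction, omit the last summand of Z_j.

A *counter of value m* is a ∥-combination of one Z_j, exactly m copies of T_j, and any number of copies of D_j. It is stable, and its behaviour is as follows.

- zero_j is enabled exactly when m = 0, and changes nothing.
- dec_j is enabled exactly when m > 0, and leads to value m−1.
- inc_j leads to value m+1.
- After add_j, the stable derivatives are counters, and their values are exactly the numbers m′ ≥ m.

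Let E consist of the control equations, and let B be the set of all counter actions. A configuration (ℓ, m₁, …, m_k) is *represented* by each process

u ≡ ⟨X_ℓ|E⟩ ∥_B (κ₁ ∥_∅ ⋯ ∥_∅ κ_k),

where κ_j is a j-th counter of value m_j. Such a u is stable and tame, so it is a state.

If the configuration halts, then I(u) = ∅. Otherwise I(u) = {a}, where a is its action. In that case S_a(u) consists of representatives of its successors, and every successor is represented.

For a finite set A of at least two actions, put

U_A ≡ ⟨Y | Y = ⋁_{a∈A} a.Y⟩.

Then C(U_A) = {a.U_A : a ∈ A}. From now on, A consists of the emitted actions and the counter actions of the program under discussion.

**Lemma 9.** Let u represent γ, and let a ∈ A. Then u ∧ a.U_A is consistent if and only if γ is live and a is its action.

*Proof.* Add to 𝒞 all processes u ∧ a.U_A satisfying the condition on the right. The resulting set is coherent, since a live configuration has a live successor. Lemma 3 gives one direction.

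Conversely, suppose u ∧ a.U_A is consistent. By R5, I(u) = {a}. By F3, some v ∧ b.U_A is consistent, where v represents a successor of γ. Repeating this gives an infinite run. ∎

For a program with input n, let p_n ≡ u ∧ U_A, where u is a computably chosen representative of the initial configuration.

By Lemma 9, the states reachable from p_n behave exactly like the live configurations reachable from the initial one. Each has a singleton ready set, and its consistent successors correspond to the live successors of the configuration. If the program has no add instruction, then p_n is strongly guarded.

**Consistency is Σ¹₁-hard.** Let W be the following program. On input i, it builds a sequence by repeatedly guessing a next entry, and it halts as soon as the sequence is outside Tree_i. Its initial configuration is live exactly when i ∉ 𝒪. So the associated process is consistent exactly when i ∉ 𝒪.

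### 6.3 Proof of Theorem 2(b) and (d)

Consider the following program, which has no add instruction. On input n it sets x := 0 and enters a loop. At the head of the loop it emits `skip` and chooses one of two branches:

1. increment x and return to the head;
2. emit `check`, then simulate the n-th Turing machine on x, halting if that machine halts.

We have p_n ⊑ U_{A∖{check}} exactly when no reachable live configuration has action `check`. This holds exactly when the n-th machine halts on every input, which is a Π⁰₂-complete condition. A Π⁰₂-complete set is not recursively enumerable, so (b) follows.

For (d), call a₁…a_k a *consistent trace* of p if there are s₀ ∈ C(p) and s_i ∈ C_{a_i}(s_{i−1}) for 1 ≤ i ≤ k. Equivalent processes have the same consistent traces. For a basic process, the set of consistent traces is decidable, by Lemma 4 and §6.1.

Choose n such that the n-th machine has an undecidable halting set. Then p_n is consistent, since branch 1 can be repeated forever. Consider the trace that takes branch 1 exactly x times and then enters branch 2, ending with `check`. It is computable from x, and it is a consistent trace of p_n exactly when the machine diverges on x. So p_n is not equivalent to a basic process. ∎

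### 6.4 Proof of Theorem 2(c)

Write f|k for the sequence f(0), …, f(k−1).

**Lemma 10.** For each Σ¹₁(𝒪) set P there is a total computable function θ such that

n ∈ P ⇔ there is f : ℕ → ℕ with θ(n, f|k) ∈ 𝒪 for all k.

*Proof.* Write n ∈ P as φ(n, 𝒪), with φ a Σ¹₁ formula. The statement 𝒪 ⊆ Y says ∀i (i ∈ Y or i ∉ 𝒪), so it is Σ¹₁ in Y. Now n ∈ P holds exactly when some Y ⊆ 𝒪 satisfies the Σ¹₁ condition "𝒪 ⊆ Y and φ(n,Y)".

By Kleene's normal form, this condition can be written ∃h ∀k R(n, χ_Y|k, h|k), with R decidable. Code Y and h together by f(i) = 2h(i) + χ_Y(i).

The requirement on σ = f|k is then that R holds of the decoded sequences, and that i ∈ 𝒪 for each i < k with σ(i) odd. This is a Π¹₁ property of (n,σ). Let θ reduce it to 𝒪. ∎

Fix a Σ¹₁(𝒪)-complete set P and a corresponding θ. We construct processes p_n and one process q such that p_n ⊑ q exactly when n ∈ P. The idea is that q chooses f and forces p_n to record it. Then p_n can make a consistent challenge precisely when some θ(n, f|k) lies outside 𝒪.

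**The program.** On input n, the program sets x := 0 and lets σ be the empty sequence. At the head of its loop it emits `skip` and chooses one of three branches:

1. emit `ask`, emit `tick`, increment x, and return to the head;
2. emit `end`, append x to σ, set x := 0, and return to the head;
3. emit `check`, and run W on θ(n,σ).

The bookkeeping is deterministic and uses only counter actions. All reachable configurations outside branch 3 are live. The first configuration of branch 3 is live exactly when θ(n,σ) ∉ 𝒪. Let p_n be the associated process.

**The monitor.** For A′ ⊆ A, put Run_{A′} ≡ ⟨Y | Y = □_{a∈A′} a.Y⟩. Now write ∥ for synchronization on {ask}, and put

- D ≡ ask.Run_A;
- T ≡ tick.D □ end.Run_A;
- G ≡ ⟨Y | Y = D ∨ (T ∥ Y)⟩;
- Z ≡ ⟨Y | Y = ask.Run_A □ end.(Y ∥ G)⟩;
- Q ≡ Run_{A∖{tick,end,check}} ∥_∅ (Z ∥ G);
- q ≡ U_A ∥_A Q.

These processes are tame, so all their derivatives are consistent.

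A *monitor state* is a stable process reachable from Q. Call it *free* if it has a parallel component Run_A. A free state can perform any action of A and return to itself; for `ask` it uses the leftmost component.

A monitor state that is not free consists of the leftmost component, one Z, some copies of D, and some number m of copies of T. Call m its *value*. The members of S(Q) are not free, and every value occurs among them.

From a state v of value m, the sets S_a(v) are as follows.

| Action a | Members of S_a(v) |
|---|---|
| `check` | none |
| `ask` | v, and also a free state if m = 0 |
| `tick` | states of value m−1 if m > 0, and none if m = 0 |
| `end` | states of every value ≥ m, and also free states if m > 0 |
| any other action of A | v |

The states reachable from q have the form a.U_A ∥_A v, with v a monitor state. Such a state has ready set {a} if v can perform a, and ∅ otherwise.

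By Lemma 9, p_n ⊑ q therefore holds exactly when there is a relation ∼ between live configurations and monitor states such that:

- the initial configuration is related to some member of S(Q);
- if γ ∼ v and γ has an a-step to a live γ′, then γ′ ∼ v′ for some v′ ∈ S_a(v).

We view such a relation as a strategy by which the monitor answers the steps of the program.

**Suppose n ∈ P, with witness f.** The monitor starts with value f(0). Once free, it can answer everything. Until then, it maintains the following invariant at the head of the loop: for some k, σ = f|k, x ≤ f(k), and the value is f(k) − x.

- In branch 1, if the value is 0, the monitor becomes free on `ask`. Otherwise it lowers its value on `tick`.
- In branch 2, if the value is positive, it becomes free on `end`. Otherwise x = f(k), and it moves to value f(k+1).
- Branch 3 is not live, because θ(n, f|k) ∈ 𝒪.

Hence p_n ⊑ q.

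**Suppose p_n ⊑ q.** Fix a relation ∼, and let f(0) be the value of a member of S(Q) related to the initial configuration.

Let the program take branch 1 exactly f(0) times and then branch 2, while the monitor answers within ∼. Each `ask` occurs at positive value, and `end` occurs at value 0. By the table, the monitor does not become free. Let f(1) be its new value, and repeat.

This defines a function f. For every k, a configuration at the head of the loop with σ = f|k is related to a monitor state that is not free.

If θ(n, f|k) were outside 𝒪, the program could perform `skip` and then `check` through live configurations. The monitor could not answer `check`. Hence θ(n, f|k) ∈ 𝒪 for all k, so n ∈ P.

This proves that ⊑ is Σ¹₁(𝒪)-complete, already over a fixed finite alphabet and with a fixed right-hand side.

**No proof system exists.** Consider any system whose judgements and rule instances are coded by natural numbers. Each instance has a conclusion and a possibly infinite set of premises. The theorems form the least set closed under all instances.

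Assume that the relations "j is the conclusion of instance ρ" and "j is a premise of instance ρ" are arithmetical in F. This is the meaning of the hypothesis in Theorem 2(c). It allows auxiliary judgements, ω-rules, and side conditions that test consistency or inconsistency.

A judgement is a theorem exactly when it belongs to every set closed under the instances. So the set of theorems is Π¹₁(F), and hence Π¹₁(𝒪). By the relativized hierarchy theorem, a Σ¹₁(𝒪)-complete set is not Π¹₁(𝒪). The derivable inequations therefore cannot coincide with ⊑. ∎
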